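\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\beql}[1]{\begin{equation}\label{#1}}
\newcommand{\eeql}{\end{equation}}
\newcommand{\eqn}[1]{(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bI}{{\bf I}}
\newcommand{\ca}{{\cal A}}
\newcommand{\cb}{{\cal B}}
\newcommand{\cl}{{\cal L}}
\newcommand{\cn}{{\cal N}}
\newcommand{\cs}{{\cal S}}
\newcommand{\ct}{{\cal T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Redundancy systems near capacity:\\ the exact range of steady-state asymptotic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a system of $n$ parallel servers with cancel-on-completion or cancel-on-start redundancy, in steady state, when $n\to\infty$ and the load $\rho^n$ may approach $1$ at any rate. The component sizes of a job are generally distributed and may be dependent; we require an exponential moment and a non-singular marginal. Such a system is typically non-work-conserving, and even its capacity is not explicit.

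We prove that the server workloads are asymptotically independent if and only if $n(1-\rho^n)\to\infty$, and we identify what replaces independence. If $n(1-\rho^n)$ has a finite positive limit, the workloads, centered by a multiple of $\log n$, converge to independent samples from a traveling wave, all shifted by one common log-Gamma random variable. If $n(1-\rho^n)\to0$, they become completely dependent. We also determine the capacity per server up to an $o(1/n)$ error.
\end{abstract}

\section{Introduction}

In a redundancy system the components (replicas) of a job are sent to several servers, and are withdrawn once the job no longer needs them. Under cancel-on-completion (c.o.c.) this happens when enough components have been served; under cancel-on-start (c.o.s.), when enough of them have entered service. Outside a few exponential cases, the delay estimates for large systems of this kind rest on {\bf steady-state asymptotic independence (SSAI)} of the server workloads \cite{GHSVZ,HBV}. This paper determines for which combinations of size and load SSAI is true, and what happens when it is false.

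The c.o.c. model is that of Stolyar \cite{St21}. There are $n$ First-Come-First-Served (FCFS) servers, and jobs arrive at rate $\lambda^n n$. A job picks $d$ servers at random and needs $k$ of its $d$ components. The work spent on a job depends on the state which the job finds, so the system is {\em non-work-conserving}. Neither the load $\rho^n$ (the steady-state probability that a server is busy) nor the capacity $\bar\lambda^n$ (the supremum of stable $\lambda^n$) is known in advance. Paper \cite{St21} asks whether SSAI holds at every fixed load below $1$. A finite system run close to capacity raises a harder question: how close to $1$ may the load be, given $n$? To answer it, we let $\rho^n$ depend on $n$ arbitrarily.

Our results are as follows. They hold under Assumption~\ref{as}, which allows i.i.d. components, identical replicas, and much else, with no condition on hazard rates.
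\begin{itemize}
\item {\bf The exact criterion.} SSAI holds if and only if the expected number of idle servers, $n(1-\rho^n)$, tends to infinity (Theorem~\ref{thm-iff}).
\item {\bf The limit in heavy traffic} (Theorem~\ref{thm-main}). Let $\rho^n\to1$ and $n(1-\rho^n)\to a$.
\begin{itemize}
\item If $0<a\le\infty$, the stationary workloads behave jointly as
\[
W_i^n\approx \frac1\theta\log\frac{A}{1-\rho^n}+U_i-\frac1\theta\log G .
\]
The $U_i$ are i.i.d. samples from a traveling wave of the mean-field dynamics. The common variable $G$ is Gamma with mean $1$ and shape $\beta a$, and $G=1$ if $a=\infty$. The constants $\theta,A,\beta$ are computed from the wave.
\item If $a=0$, the workloads are asymptotically comonotone.
\end{itemize}
\item {\bf Capacity.} For c.o.c., $1/\bar\lambda^n=v^*+c^*/n+o(1/n)$, where $v^*$ is the wave speed. SSAI holds if and only if $n(\bar\lambda^n-\lambda^n)\to\infty$ (Corollary~\ref{cor-cap}).
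\end{itemize}

Earlier SSAI results for these models concern a fixed load. They cover work-conserving rules \cite{BLP,SnSt}, and c.o.c. with i.i.d. components of increasing hazard rate (IHR) \cite{St21}. For general c.o.c., \cite{St21} gives sufficient conditions. The later paper \cite{St25} proves SSAI when the servers are faster than every traveling wave, places the limiting velocity of the unregulated system between the extreme wave speeds, and shows that these speeds coincide in the IHR case. The large-$n$ behavior of the capacity with identical replicas is among the open problems in \cite{AAJV}. Heavy traffic has been studied for exponential sizes, with $n$ fixed \cite{CBL} or after letting $n\to\infty$ \cite{HV}.

Joint limits are better understood for the supermarket model, which has exponential service and routes by queue length. There, mean-field estimates are available for $1-\rho^n\asymp n^{-\alpha}$ with $\alpha<1/5$ \cite{Ying}, and the work of Gast \cite{Gast} suggests that $1/n$ is the critical scale. The closest work to ours is by Kalimulina \cite{Kal}. At $\rho^n=1-1/n$ she shows that the stationary state of the supermarket model is a random member of an explicit one-parameter family of profiles. She also proves a diffusion limit for the parameter, which we do not attempt here. The picture of a slowly diffusing profile, and the use of weighted balance identities to count idle servers, appear in that paper. Its model is work-conserving, so the slow variable is simply the mean. In our model the profile, its speed and the slow variable are all unknown.

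\subsection{Discussion of the approach}

View the workloads as particles, pushed right by jobs and moving left towards a boundary at $0$. Near capacity the particles form a wave located far from the boundary. Their mean is a poor coordinate for this wave: without work conservation, its drift responds to the order $n^{-1/2}$ fluctuations of the shape, while the effects we need are of order $1/n$. We use instead the {\em asymptotic phase} $Z$, which records where the mean-field dynamics would eventually put the wave. Its mean-field drift is exactly constant. The idle fraction turns out to be $Ae^{-\theta Z}$ on average. Informally, then,
\[
dZ=\mbox{const}\cdot\big(Ae^{-\theta Z}-(1-\rho^n)\big)dt+\sigma n^{-1/2}dB,
\]
and the stationary law of this diffusion is log-Gamma. The proof works directly with stationary identities.

Several tools come from elsewhere. Phase reduction goes back, in the stochastic setting, to \cite{Katz}; see \cite{LP,AM} for mean-field systems and waves. Exponential weights for waves are from \cite{Sat}, and our comparison arguments are versions of the squeezing and sliding methods \cite{Chen,BN}. The hyperbolic cosine potential is from \cite{PTW}. Monotonicity, the unregulated (free) system, and the preference of new work for low workloads are central in \cite{St21}.

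We do not treat heavy-tailed or deterministic sizes. We prove convergence of distributions, not of means. When $a=0$ we find the dependence structure, but not the scale of the common shift.

\subsection{Paper layout}

Sections~\ref{sec-not}--\ref{sec-res} contain the notation, the model and the results. Section~\ref{sec-mon} gives basic properties and introduces mean-field limits, and Section~\ref{sec-tight} bounds the spread of the particles. The wave and its phase are constructed in Section~\ref{sec-wave}. Section~\ref{sec-close} relates them to the stationary states. Theorems~\ref{thm-main} and \ref{thm-iff} are proved in Sections~\ref{sec-main} and \ref{sec-iff}.

\section{Basic notation and terminology}
\label{sec-not}

A distribution on $\R$ is identified with its right-continuous tail function $x=(x_w)$, where $x_w$ is the mass of $(w,\infty)$. The measure itself is written $x(dw)$. Inequalities between functions are pointwise. The shift is $(\tau_zx)_w=x_{w-z}$, the mean is $\bar x$, and $\mathring x=\tau_{-\bar x}x$ is the centered version. The point mass at $0$ is $x^\emptyset$. Norms $\|\cdot\|_1,\|\cdot\|_2$ refer to Lebesgue measure. For distributions, $\|x-y\|_2^2\le\|x-y\|_1$ and $\|\tau_zx-x\|_1=|z|$. For a vector, $|\xi|=\sum_i|\xi_i|$. Indicators are $\bI\{\cdot\}$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

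Put
\[
\Lambda_\gamma(x)=\int\cosh\big(\gamma(w-\bar x)\big)\,x(dw).
\]
We often use the following elementary {\em compactness property}. The centered distributions with $\Lambda_\gamma\le K$ form a convex $L^1$-compact set, on which weak and $L^1$ convergence coincide. If the limit is continuous, the convergence is also uniform with weight $e^{\gamma'|w|}$, for any $\gamma'<\gamma$.

\section{Model and asymptotic regime}
\label{sec-model}

\subsection{Model}

There are $n$ FCFS servers of unit speed. Jobs arrive in a Poisson stream of rate $\lambda^nn>0$ and belong, independently, to finitely many classes with fixed probabilities. A class prescribes a cancellation rule, integers $1\le k\le d$, and an exchangeable distribution of the component sizes $\xi=(\xi_1,\dots,\xi_d)\in\R_+^d$. We treat the rule and $d,k,\xi$ as random attributes of a generic job, and write $\bar d$ for the largest value of $d$.

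A job selects $d$ distinct servers uniformly at random. Their workloads $w_1,\dots,w_d$ become $\hat w_i=w_i+\kappa_i$, as follows.
\begin{itemize}
\item C.o.c.: $\kappa_i=\xi_i\wedge(w_i^*-w_i)^+$, where $w_i^*$ is the $k$-th smallest of the numbers $w_l+\xi_l$, $l\ne i$, and $w_i^*=\infty$ if $k=d$.
\item C.o.s.: $\kappa_i=\xi_i$ for the $k$ servers with the smallest workloads, and $\kappa_i=0$ for the others. Ties are broken by a uniformly random order, attached to the job.
\end{itemize}
C.o.s. with $k=1$ is the familiar rule ``join the least loaded of $d$ servers.''

\begin{assumption}
\label{as}
(i) $\E e^{\gamma_0|\xi|}<\infty$ for some $\gamma_0>0$.
(ii) $\pr\{k<d,\ \min_i\xi_i>0\}>0$.
(iii) The law of $\xi_1$ is not singular with respect to Lebesgue measure.
\end{assumption}

This assumption is in force throughout. We denote
\[
d_-=d,\qquad d_+=d\,\bI\{k=d\},\qquad s_\pm=\E[d_\pm\xi_1].
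\]

\subsection{Asymptotic regime. Mean-field scaled process}

We consider any sequence of stable (positive recurrent) systems with $n\to\infty$, in which only $\lambda^n$ depends on $n$. Let $W^n=(W^n_1,\dots,W_n^n)$ be the stationary workload vector, $x^n$ its empirical distribution, $\iota=1-x^n_0$ the idle fraction, and $\rho^n=1-\E\iota$. We change the time unit so that {\em jobs arrive at rate $n$ and servers work at speed $v=v^n=1/\lambda^n$}. This does not affect the law of $W^n$.

An arrival changes $x^n$ by $g/n$, where
\[
g_w=\sum_i\bI\{w_i\le w<\hat w_i\},\qquad \int g_w\,dw=|\kappa|.
\]
We write $\E_x$ for expectation over a job whose selected workloads are i.i.d. with distribution $x$. We write $\E_x^n$ when they are drawn without replacement from an $n$-point empirical distribution $x$. Given the job attributes, these two samples differ by $O(1/n)$ in total variation. Put $h(x)=\E_xg$. The {\em free mean-field limit} (ML) $\Phi_tx$ is the solution of $\dot x=h(x)$ started at $x$. It describes the system without service and without a boundary.

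For a function $f$ of the state, $\ca f$ is its derivative along the motion between arrivals, plus $n\E^n_x\Delta f$, where $\Delta f$ is its increment at an arrival. We use two standard facts about the stationary regime. If $f$ is Lipschitz in $W^n$, then $\E\ca f=0$. (The increment of $f$ over a unit of time is an integrable difference of identically distributed variables.) If $f,f_1,f_2\ge0$ and $\ca f\le f_2-f_1$, then $\E f_1\le\E f_2$; cf. \cite{GZ}. In particular, $f=\bar x$ gives
\beql{eq-bal}
v\rho^n=\E\,\E^n_{x^n}|\kappa|\in\big[\E\min_i\xi_i,\ s_-\big].
\eeql

\begin{definition}
SSAI holds for the sequence if, for every $m$,
\[
\sup_{w_1,\dots,w_m}\Big|\pr\{W^n_i\le w_i,\ i\le m\}-\prod_{i\le m}\pr\{W_i^n\le w_i\}\Big|\to0 .
\]
\end{definition}

\section{Main results}
\label{sec-res}

\subsection{The traveling wave}

\begin{thm}
\label{thm-wave}
There is exactly one pair $(v^*,\phi)$, with $\phi$ a centered distribution having a finite exponential moment, such that $\Phi_t\phi=\tau_{v^*t}\phi$; equivalently, $-v^*\phi'=h(\phi)$. It satisfies $s_+<v^*<s_-$. If $x$ has a finite exponential moment, then $\tau_{-v^*t}\Phi_tx$ converges to a shift of $\phi$.
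\end{thm}

The proof is in Section~\ref{sec-wave}. There we also construct a bounded positive function $p$, the sensitivity of the eventual position of the wave to work added at level $w$. It solves the linear equation \eqn{eq-adj}, is normalized by $\int p_w\,\phi(dw)=1$, and has a limit $p_->0$ as $w\to-\infty$. Define $\theta>0$ by
\beql{eq-theta}
v^*\theta=\E\big[d(1-e^{-\theta\xi_1})\big],
\eeql
and put
\[
A=\frac1{v^*\theta}\E_\phi\sum_i\big(e^{-\theta\hat w_i}-e^{-\theta(w_i+\xi_i)}\big),\qquad
\sigma^2=\E_\phi\Big(\int p_wg_w\,dw\Big)^2,\qquad
\beta=\frac{2v^*p_-}{\theta\sigma^2}.
\]
All these constants are positive and finite. One more constant, $c^*\in\R$, is given by \eqn{eq-cstar}.

\subsection{Steady state in heavy traffic}

\begin{thm}
\label{thm-main}
Suppose $\rho^n\to1$ and $n(1-\rho^n)\to a\in[0,\infty]$. Let $U_1,U_2,\dots$ be i.i.d. with distribution $\phi$, and fix $m$.

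(i) The arrival rate and the load are related by
\[
\frac1{\lambda^n}=v^*+\frac{c^*}n+v^*p_-(1-\rho^n)+o\Big(\frac1n+1-\rho^n\Big).
\]

(ii) If $a>0$, then
\[
\Big(W_i^n-\frac1\theta\log\frac A{1-\rho^n}\Big)_{i\le m}\Rightarrow\Big(U_i-\frac1\theta\log G\Big)_{i\le m}.
\]
Here $G$ is independent of $(U_i)$ and has the Gamma distribution with shape $\beta a$ and mean $1$; $G=1$ if $a=\infty$.

(iii) If $a=0$, then $W_1^n-W_2^n\Rightarrow U_1-U_2$, while $\sup_z\pr\{|W_1^n-z|\le L\}\to0$ for each $L$. Moreover,
\[
\sup_{w_1,\dots,w_m}\Big|\pr\{W^n_i\le w_i,\ i\le m\}-\min_{i\le m}\pr\{W_i^n\le w_i\}\Big|\to0 .
\]
\end{thm}

The proof is in Section~\ref{sec-main}. Arrivals are Poisson, so (ii) also gives the limiting delay. With the same centering, the response time of a c.o.c. job converges to the $k$-th smallest of the $U_i+\xi_i$, minus $\theta^{-1}\log G$.

For a work-conserving system the mean of a free ML moves at constant speed, and so $p\equiv1$. For instance, for the least loaded of $d\ge2$ servers with job size $\xi_1$, we get $v^*=\E\xi_1$ and $\beta=2\E\xi_1/(\theta\E\xi_1^2)$. With unit exponential sizes, $\theta=d-1$ and $\beta=1/(d-1)$.

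\subsection{The range of asymptotic independence. Capacity}

\begin{thm}
\label{thm-iff}
For any sequence of stable systems, SSAI holds if and only if $n(1-\rho^n)\to\infty$.
\end{thm}

\begin{cor}
\label{cor-cap}
Suppose all classes use c.o.c. Then $1/\bar\lambda^n=v^*+c^*/n+o(1/n)$. For $\lambda^n<\bar\lambda^n$, SSAI holds if and only if $n(\bar\lambda^n-\lambda^n)\to\infty$. If $n(1-\lambda^n/\bar\lambda^n)\to a'<\infty$, then Theorem~\ref{thm-main} applies with $a=a'/p_-$.
\end{cor}

Both are proved in Section~\ref{sec-iff}. Loads bounded away from $1$ are the easy part of Theorem~\ref{thm-iff}. We include them to make the criterion complete.

\section{Monotonicity and continuity properties}
\label{sec-mon}

The cancellation rule enters our proofs only through the next lemma. Let $b_x(w)=\E[d\kappa_1]$, computed with $w_1=w$ and the other selected workloads i.i.d. with distribution $x$. This is the average speed at which jobs push a particle located at $w$.

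\begin{lem}
\label{lem-basic}
(i) $0\le\kappa_i\le\xi_i$ and $\max_i\kappa_i\ge\min_i\xi_i$. If $\kappa_i<\xi_i$, then $w_l\le\hat w_i$ for some $l\ne i$. For a given job, $\kappa$ depends only on the differences of the $w_i$, and is continuous on each set where their order (including ties) is fixed.

(ii) $h_w(x)=\E P(x_w,x_{w-\xi_1},\dots,x_{w-\xi_d})$, where $P(y_0,\dots,y_d)$ is a polynomial depending on the class. When $0\le y_0\le y_l\le1$ for all $l$,
\[
d\,y_0^{\bar d}(y_1-y_0)\le P\le d(y_1-y_0),\qquad \partial_0P\ge-d,\qquad\partial_1P\ge d\,y_0^{\bar d},\qquad\partial_lP\ge0\ \ (l\ge2).
\]
The gradient of $P$ is $(-d_+,d_+,0,\dots,0)$ at $y\equiv0$, and $(-d_-,d_-,0,\dots,0)$ at $y\equiv1$.

(iii) $b_x$ is non-increasing, with values in $[s_+,s_-]$. For each $\epsilon>0$ there is $\delta>0$ such that $b_x(w)-b_x(w')\ge\delta$ whenever $x$ gives mass at least $\epsilon$ to $[w,w'-\epsilon]$.
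\end{lem}

{\em Proof.} (i) is immediate.

(ii) Let $Q(y_2,\dots,y_d)$ be the probability that fewer than $k$ of $d-1$ independent events, with probabilities $1-y_l$, occur. Under c.o.c., $w_1\le w<\hat w_1$ means that $w-\xi_1<w_1\le w$ and fewer than $k$ other servers have $w_l\le w-\xi_l$. Hence $P=d(y_1-y_0)Q$. Under c.o.s., the expected number of the $k$ smallest workloads which exceed $w$ is $d\int_0^{x_w}Q(s,\dots,s)\,ds$. Hence $P=d\int_{y_0}^{y_1}Q(s,\dots,s)\,ds$. The claims follow because $Q$ is non-decreasing, $y_2\cdots y_d\le Q\le1$, and $Q(0,\dots,0)=\bI\{k=d\}$.

(iii) For a given job, $\kappa_1$ is non-increasing in $w_1$, and equals $\xi_1$ if $k=d$. For some $\epsilon'>0$, with positive probability, $k<d$ and $\xi_1\ge\xi_l\ge\epsilon'$ for all $l$. Given this, with probability at least $\epsilon^{\bar d}$ all other selected workloads lie in $[w,w'-\epsilon]$. Under c.o.c. we then have $w+\epsilon'\le w_1^*\le w'-\epsilon+\xi_1$, so moving $w_1$ from $w$ to $w'$ lowers $\kappa_1$ by at least $\epsilon\wedge\epsilon'$. Under c.o.s. it lowers $\kappa_1$ from $\xi_1$ to $0$ whenever server $1$ wins all ties. $\Box$

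\medskip
Put $\Theta(x)=x+h(x)/\bar d$. This is the distribution of a variable equal to $\hat w_1$ with probability $d/\bar d$, and to $w_1$ otherwise. By Lemma~\ref{lem-basic}(ii), $\Theta$ preserves order and is Lipschitz in $L^1$, $L^2$ and $L^\infty$. Consider the equation
\beql{eq-ml}
x_w(t)=e^{-\bar dt}x_{w+vt}(0)+\int_0^t\bar de^{-\bar ds}\,\Theta_{w+vs}(x(t-s))\,ds .
\eeql
Imposed for all $w$, it defines $\tau_{-vt}\Phi_tx(0)$. Imposed for $w\ge0$, with $x_w(t)=1$ for $w<0$, it defines the {\em regulated ML} $R_tx(0)$. By Picard iteration and Gronwall's inequality, both flows are well defined on distributions, preserve order, and are Lipschitz in these norms on bounded time intervals. Also, $R_tx$ is $L^1$-continuous in $(v,x)$.

From now on we fix some $v_0\ge2s_-$ and assume $v\le v_0$. By \eqn{eq-bal}, this loses nothing if $\rho^n$ is bounded away from $0$.

\begin{lem}
\label{lem-fin}
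Fix $T,\delta>0$.

(i) If $x\ge x^\emptyset$, then $R_Tx\ge\tau_{-vT}\Phi_Tx$ and $\|R_Tx-\tau_{-vT}\Phi_Tx\|_2\le C_T(1-x_{vT})$.

(ii) Uniformly in the initial state, $\pr\{\|x^n(T)-R_Tx^n(0)\|_2>\delta\}=O(n^{-4})$.
\end{lem}

{\em Proof.} (i) The inequality is preserved by the Picard iterations. Since $\Phi_tx\ge x$, for $t\le T$ the two flows differ on $\{w<0\}$ by at most $(1-x_{vT})\bI\{w\ge-vT\}$. Apply Gronwall's inequality to \eqn{eq-ml}.

(ii) Let $X(t)=\tau_{vt}x^n(t)$. Then $X_w(t)=1$ for $w<vt$, and for $w\ge vt$
\[
X_w(t)=X_w(0)+\int_0^th_w(X(s))\,ds+M_w(t).
\]
The ML satisfies the same relations with $M=0$. The error $M$ is the sum of a sampling term of $L^2$-norm $O(t/n)$ and an $L^2$-valued martingale. The martingale has jumps $g/n$ at rate $n$, and $\|g\|_2^2\le\bar d|\xi|$. The Burkholder--Davis--Gundy inequality in Hilbert space gives $\E\sup_{t\le T}\|M(t)\|_2^8=O(n^{-4})$. Gronwall's inequality completes the proof. $\Box$

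\section{Tightness of centered states}
\label{sec-tight}

The function $\Lambda_\gamma$ has negative drift unless almost all particles are at one point, where identical replicas cause no cancellations. Such a cluster breaks up quickly. To record this we use
\[
\chi(x)=\iint e^{-(w-w')^2}x(dw)\,x(dw').
\]

\begin{lem}
\label{lem-drift}
There are positive constants $\epsilon_0,\eta,K_0$ and $\gamma_1\le\gamma_0/2$ such that, for $\gamma\le\gamma_1$ and large $n$:

(i) $|\ca\chi|\le C$, and $\ca\chi\le-c$ if $\chi\ge1-\epsilon_0$;

(ii) $\ca\Lambda_\gamma\le-c\gamma(\Lambda_\gamma-1)\bI\{\chi\le1-\epsilon_0\}+C\gamma(\gamma+1/n)\Lambda_\gamma$;

(iii) $V_\gamma=(1+\eta\gamma\chi)\Lambda_\gamma$ satisfies $\ca V_\gamma\le-c\gamma(V_\gamma-K_0)$.

The same bounds hold for the time derivatives along a free ML with $\Lambda_\gamma<\infty$, with $1/n$ replaced by $0$.
\end{lem}

{\em Proof.} (i) Let $w'$ be one more independent sample from $x$. Arrivals contribute
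\[
2\E_x\sum_i\big[e^{-(\hat w_i-w')^2}-e^{-(w_i-w')^2}\big]+O(1/n),
\]
and service contributes at most $Cv_0\E_x|w_1-w'|e^{-(w_1-w')^2}$ in absolute value. As $\chi\to1$, all the differences $w_i-w'$ tend to $0$ in probability. The second term then vanishes, and the first is at most $2\E[e^{-\min_i\xi_i^2}-1]+o(1)$, which is negative.

(ii) Service only moves the leftmost particles to the right relative to the others, and this cannot increase $\Lambda_\gamma$. An arrival moves particle $i$, relative to the mean, by $\zeta_i=\kappa_i-|\kappa|/n$, where $\kappa_i=0$ if $i$ is not selected. We have
\[
n\E^n_x\zeta_i=b_x(W_i^n)-\int b_x\,x(dw)+O(1/n),\qquad n\E^n_x\zeta_i^2e^{\gamma|\zeta_i|}\le C .
\]
Let $q(s)$, $0<s<1$, be the quantile function of $\mathring x$, and put $b(s)=b_{\mathring x}(q(s))$ and $S(s)=\sinh\gamma q(s)$. Taylor's formula gives
\[
\ca\Lambda_\gamma\le-\gamma I+C\gamma(\gamma+1/n)\Lambda_\gamma,\qquad
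I=\iint_{s<s'}(b(s)-b(s'))(S(s')-S(s))\,ds\,ds'\ge0 .
\]
Suppose $\chi\le1-\epsilon_0$. Then $q(1-\epsilon)-q(2\epsilon)\ge\epsilon$ for some $\epsilon=\epsilon(\epsilon_0)>0$, since otherwise $\chi\ge(1-3\epsilon)^2e^{-\epsilon^2}$. By Lemma~\ref{lem-basic}(iii), $b(s)-b(s')\ge\delta$ for $s\le\epsilon$ and $s'\ge1-\epsilon$. As $S$ is monotone, $I\ge2\delta\epsilon^2\int_0^1|S-S(1/2)|$.

Assume $q(1/2)\ge0$; the other case is symmetric. Since $\int q=0$, we have $\int_0^{1/2}q^-\ge q(1/2)/2$. Jensen's inequality then gives $S(1/2)\le2\int S^-\le2\int|S-S(1/2)|$. Therefore $\Lambda_\gamma-1\le\int|S|\le3\int|S-S(1/2)|$, and (ii) follows.

(iii) We have $|\Delta\chi|\le C/n$ and
\beql{eq-jump}
|\Delta\Lambda_\gamma|+|\Delta V_\gamma|\le\frac Cne^{\gamma|\xi|}\Big(\Lambda_\gamma+\sum_i\cosh\gamma(w_i-\bar x)\Big).
\eeql
So the cross term in the product rule is $O(\gamma\Lambda_\gamma/n)$. Up to an error $C\gamma(\gamma+1/n)\Lambda_\gamma$, the drift $\ca V_\gamma$ is at most $-c\gamma(\Lambda_\gamma-1)+C\eta\gamma\Lambda_\gamma$ if $\chi\le1-\epsilon_0$, and at most $-c\eta\gamma\Lambda_\gamma$ otherwise. Choose $\eta$ small, and then $\gamma_1$ small.

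Along a free ML, $\frac d{dt}\int f\,x(dw)=\E_x\sum_i[f(\hat w_i)-f(w_i)]$. The same computations apply, with no service or sampling terms. $\Box$

\begin{lem}
\label{lem-tight}
Let $\gamma\le\gamma_1/24$ and $K=K_0+1$. In steady state, $\pr\{\Lambda_{3\gamma}(x^n)>K\}=O(n^{-4})$.
\end{lem}

{\em Proof.} By Lemma~\ref{lem-drift}(iii), $\E\Lambda_{24\gamma}\le K_0$. Let $V=V_{3\gamma}$ and $D=(V-K_0)^+$. By \eqn{eq-jump}, $\E^n_x(\Delta V)^8\le Cn^{-8}\Lambda_{24\gamma}$. The inequalities of Taylor and Young give
\[
\ca D^8\le-cD^8+Cn^{-1}D^6\Lambda_{24\gamma}^{1/4}+Cn^{-7}\Lambda_{24\gamma}\le-\frac c2D^8+Cn^{-4}\Lambda_{24\gamma}.
\]
Hence $\E D^8=O(n^{-4})$. $\Box$

\section{The wave and its phase. Proof of Theorem~\ref{thm-wave}}
\label{sec-wave}

This section concerns only the free ML. It uses Lemmas~\ref{lem-basic} and \ref{lem-drift}. Fix $\gamma\le\gamma_1/24$; it will be decreased once, in \eqn{eq-signs}. Let $\cb$ be the Banach space of complex Borel functions with finite norm
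\[
\|u\|=\sup_we^{\gamma|w|}|u_w|.
\]

\subsection{Existence}

\begin{lem}
\label{lem-wave}
There are $v^*\in(s_+,s_-)$ and a centered $\phi$, with $\Lambda_{\gamma_1}(\phi)<\infty$, such that $\Phi_t\phi=\tau_{v^*t}\phi$. The density $\mu=-\phi'$ is smooth, positive, and $O(e^{-\gamma_1|w|})$. Equation \eqn{eq-theta} has a unique positive root, and $0<A<\infty$.
\end{lem}

{\em Proof.} For large $K'$, consider the centered distributions with $\chi\le1-\epsilon_0$ and $\Lambda_{\gamma_1}\le K'$. This set is non-empty and $L^1$-compact. It is convex, since the Gaussian kernel is positive definite. By Lemma~\ref{lem-drift}(i),(ii), with $\gamma_1$ small, it is invariant under the continuous semiflow ``apply $\Phi_t$ and center.'' By Schauder's theorem, the fixed points of the time-$2^{-j}$ maps form non-empty compact sets, and these sets are nested. A common point $\phi$ is fixed for all $t$. Its mean moves at speed $v^*=\E_\phi|\kappa|=\int b_\phi\,\phi(dw)>0$.

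By Lemma~\ref{lem-basic}(ii), $h_w(\phi)=O(e^{-\gamma_1|w|})$, and $u\mapsto h(\phi+u)$ is a continuous polynomial map of $\cb$ into itself. So the flow on $\phi+\cb$ is locally holomorphic in time and in the initial state. In particular,
\[
\phi^z=\Phi_{z/v^*}\phi
\]
is holomorphic for small complex $z$, and equals $\tau_z\phi$ for real $z$. Thus $\phi$ is real-analytic, and hence strictly decreasing. With $\nu(y)=\E[d\,\bI\{\xi_1>y\}]$, Lemma~\ref{lem-basic}(ii) gives
\beql{eq-mu}
v^*\mu_w=h_w(\phi)\ge\phi_w^{\bar d}\int_0^\infty\nu(y)\mu_{w-y}\,dy>0 .
\eeql
By Lemma~\ref{lem-basic}(iii), $b_\phi$ is strictly decreasing, so $s_+<v^*<s_-$. The inequality $v^*<s_-$ gives the root $\theta$, by concavity. It also shows that cancellations occur, so $A>0$.

By Lemma~\ref{lem-basic}(i), $A\le C(\int e^{-sw}\mu_w\,dw)^2$ with $s=\theta/2$. Since $\int_0^\infty\nu(y)e^{-sy}dy>v^*$, we can choose $L$ with $v'=\phi_{-L}^{\bar d}\int_0^L\nu(y)e^{-sy}dy>v^*$. Let $I(z)=\int_{-\infty}^z(e^{-sw}\wedge N)\mu_w\,dw$. Multiplying \eqn{eq-mu} by $e^{-sw}\wedge N$ and integrating over $w\le-L$, we get $v^*I(-L)\ge v'I(-2L)$. This bounds $I(-2L)$ uniformly in $N$, so $A<\infty$. $\Box$

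\subsection{The linearized flow}

Put $\xi_0=0$ and $P_l(w)=\partial_lP(\phi_w,\phi_{w-\xi_1},\dots,\phi_{w-\xi_d})$. The semigroup $S_t=\tau_{-v^*t}D\Phi_t(\phi)$ has generator $\cl$, with formal adjoint $\cl^*$:
\[
(\cl u)_w=v^*u'_w+\E\sum_{l=0}^dP_l(w)u_{w-\xi_l},\qquad
(\cl^*q)_w=-v^*q'_w+\E\sum_{l=0}^dP_l(w+\xi_l)q_{w+\xi_l}.
\]
Differentiating $\tau_{-v^*t}\Phi_t\phi^z=\phi^z$ in $z$ gives $S_t\mu=\mu$.

Let $\Xi_\pm(s)=\E[d_\pm(e^{s\xi_1}-1)]-v^*s$. Since $s_+<v^*<s_-$, we may take $\gamma$ so small that
\beql{eq-signs}
\Xi_\pm(\pm\gamma)<0<\Xi_\pm(\mp\gamma).
\eeql
Let $\psi_w=1/\cosh\gamma w$. As $w\to\pm\infty$, the coefficients $P_l$ converge exponentially to the values in Lemma~\ref{lem-basic}(ii). By dominated convergence,
\beql{eq-bar}
\frac{\cl\psi}\psi\to\Xi_\pm(\pm\gamma),\quad
\psi\,\cl^*\frac1\psi\to\Xi_\pm(\pm\gamma),\quad
\frac{\cl^*\psi}\psi\to\Xi_\pm(\mp\gamma),\quad
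\cl^*1=O(e^{-2\gamma|w|}).
\eeql

\begin{lem}
\label{lem-lin}
There is a $C^1$ function $p$ with bounded derivative, $c\le p\le C$, and
\beql{eq-adj}
\cl^*p=0,
\eeql
such that $\ell(u)=\int p_wu_w\,dw$ satisfies $\ell(\mu)=1$, $\ell S_t=\ell$ and
\beql{eq-gap}
\|S_tu-\ell(u)\mu\|\le Ce^{-ct}\|u\|.
\eeql
The limit $p_-=\lim_{w\to-\infty}p_w$ exists, and $\|S_tu\|_1\le C\|u\|_1$ for all $t$.
\end{lem}

{\em Proof. Step 1: \eqn{eq-gap}.} The operator $Dh(\phi)+\bar d$ is positive, and for $u\ge0$ its value at $w$ is at least $\phi_w^{\bar d}\E u_{w-\xi_1}$. Expanding $S_t$ in powers of this operator shows that $S_t$ has a non-negative kernel, and
\[
(S_tu)_w\ge e^{-\bar dt}\sum_{j\ge0}\frac{(t\phi^{\bar d}_{w+v^*t})^j}{j!}\,\E u_{w+v^*t-\Sigma_j},
\]
where $\Sigma_j$ is a random walk with steps distributed as $\xi_1$. By Assumption~\ref{as}(iii), the law of $\Sigma_2$ dominates a multiple of Lebesgue measure on an interval. Hence the laws of the $\Sigma_j$ have continuous density components whose positivity sets cover a half-line. So for any $L$ and all large $t$ there is $c>0$ with $(S_tu)_w\ge c\int_0^1u$ for $|w|\le L$ and $u\ge0$.

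By \eqn{eq-bar}, $\cl\psi\le-c\psi+C\mu$. Therefore $S_t\psi\le e^{-ct}\psi+C\mu$, with $C$ independent of $t$. Now $\Pi_tf=S_t(\mu f)/\mu$ is a Markov semigroup. The function $V=\psi/\mu$ is bounded away from $0$ and has bounded sublevel sets. For a large $t$, we have $\Pi_tV\le V/2+C$, and $\Pi_t(w,\cdot)$ dominates a fixed non-zero measure on $\{V\le5C\}$.

Under these two conditions, Harris' theorem \cite{HM} gives a unique invariant probability $\pi$, with $\pi V<\infty$ and $|\Pi_t^jf-\pi f|\le C'e^{-cj}V$ whenever $|f|\le V$. By uniqueness, $\pi$ is invariant for the whole semigroup. This is \eqn{eq-gap}, with $\ell$ equal to integration against the measure $p=\pi/\mu$. Note that $\int\psi\,dp<\infty$.

{\em Step 2: regularity.} Differentiating $\ell S_tu=\ell u$ for smooth compactly supported $u$ gives \eqn{eq-adj} in the sense of distributions. So $p'$ is a measure which integrates $\psi$, and $p$ is a function. Using \eqn{eq-adj} again, $p\psi$ and its derivative are integrable. Hence $p$ is continuous, $p\psi\to0$ at $\pm\infty$, and then $p\in C^1$. Next,
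\[
v^*p'_w\ge-\bar dp_w+\E[P_1(w+\xi_1)p_{w+\xi_1}].
\]
So the zeros of $p$, if any, form a half-line $(-\infty,w_0]$. At $w_0$ the left side is $0$ and the right side is positive. Thus $p>0$.

{\em Step 3: bounds.} By \eqn{eq-bar}, there is $L$ such that for $|w|>L$
\[
\cl^*(1/\psi)<0,\qquad\cl^*(1+\psi)>0,\qquad\cl^*(2-\psi)<0.
\]
If $q\ge0$ vanishes at $w$, then $(\cl^*q)_w\ge0$. For small $\epsilon>0$, take the least $M$ for which $q=Mp-(1+\psi)+\epsilon/\psi\ge0$. This $q$ has a zero, which must lie in $[-L,L]$. So $M\le2/\min_{[-L,L]}p$. Letting $\epsilon\to0$ gives $p\ge c$. The same argument with $q=M(2-\psi)-p+\epsilon/\psi$ gives $p\le C$. Then $p'$ is bounded by \eqn{eq-adj}. The $L^1$ bound follows from $\ell(|S_tu|)\le\ell(|u|)$.

{\em Step 4: the limit.} For $w\le0$, equation \eqn{eq-adj} reads $-v^*p'_w+\E[d(p_{w+\xi_1}-p_w)]=O(e^{2\gamma w})$. Multiply by $e^{\theta w}$, integrate from $-\infty$, and use \eqn{eq-theta}. The result is
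\[
v^*p_w=\int_0^\infty\nu_\theta(y)p_{w+y}\,dy+O(e^{2\gamma w}),\qquad
\nu_\theta(y)=\E\big[de^{-\theta(\xi_1-y)}\bI\{\xi_1>y\}\big].
\]
The kernel $\nu_\theta$ has total mass $v^*$ and an exponential tail. So $t\mapsto p_{-t}$ solves a proper renewal equation, with an absolutely continuous kernel and a continuous, exponentially small free term. The key renewal theorem gives the limit. $\Box$

\subsection{The asymptotic phase}

\begin{lem}
\label{lem-phase}
On a ball around $\phi$ in $\phi+\cb$ there is a bounded holomorphic function $\Psi$, with $\Psi(\phi)=0$, such that
\beql{eq-loc}
\|\tau_{-v^*t}\Phi_tx-\phi^{\Psi(x)}\|\le Ce^{-ct}\|x-\phi\|.
\eeql
For real $x$ in the ball, $\Psi(\tau_zx)=\Psi(x)+z$ whenever $\tau_zx$ is also in the ball. Moreover,
\beql{eq-const}
D\Psi(x)h(x)=v^*,
\eeql
\beql{eq-L1}
|D\Psi(x)u-\ell(u)|\le C\|x-\phi\|\,\|u\|_1,\qquad u\in\cb .
\eeql
\end{lem}

{\em Proof.} Choose $T$ so that the right side of \eqn{eq-gap} at $t=T$ is at most $\|u\|/4$. The map $\cn=\tau_{-v^*T}\Phi_T$ is holomorphic near $\phi$. It fixes $\phi^z$ for real $z$, and hence for small complex $z$. For small $z,u$ write $\cn(\phi^z+u)=\phi^{z+\ell(u)}+\tilde u$. Then
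\[
\tilde u=S_Tu-\ell(u)\mu+O\big((|z|+\|u\|)\|u\|\big),\qquad\mbox{so}\quad\|\tilde u\|\le\|u\|/2 .
\]
Iterate from $z_0=0$, $u_0=x-\phi$. We get $\cn^jx=\phi^{z_j}+u_j$, with $\|u_j\|\le2^{-j}\|u_0\|$ and $|z_{j+1}-z_j|\le C\|u_j\|$. The $z_j$ are holomorphic in $x$ and converge uniformly; call the limit $\Psi(x)$. This gives \eqn{eq-loc}. Uniqueness of the limit gives the shift property and $\Psi(\Phi_tx)=\Psi(x)+v^*t$ for small $t$. Differentiating the latter, we get \eqn{eq-const}.

For \eqn{eq-L1}, let $z=\Psi(x)$ and $u(t)=\tau_{-v^*t-z}D\Phi_t(x)u$. Then
\[
u(t)=S_t\tau_{-z}u+\int_0^tS_{t-s}B(s)u(s)\,ds,\qquad B(s)=Dh(\tau_{-v^*s-z}\Phi_sx)-Dh(\phi).
\]
By \eqn{eq-loc} and Lemma~\ref{lem-basic}(ii), $B(s)$ has norm at most $Ce^{-cs}\|x-\phi\|$ as an operator on $L^1$. Since $S_t$ is uniformly bounded on $L^1$, Gronwall's inequality gives $\|u(t)\|_1\le C\|u\|_1$. Hence $|\ell(u(t))-\ell(\tau_{-z}u)|\le C\|x-\phi\|\,\|u\|_1$. Derivatives of uniformly convergent holomorphic maps converge, so $u(jT)\to(D\Psi(x)u)\mu$. Finally, $p$ is Lipschitz and $|z|\le C\|x-\phi\|$, so $\ell(\tau_{-z}u)$ may be replaced by $\ell(u)$. $\Box$

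\subsection{Global attraction}

\begin{lem}
\label{lem-attr}
Let $\Lambda_{3\gamma}(x)<\infty$.

(i) $x(t)=\tau_{-v^*t}\Phi_tx$ converges in $\|\cdot\|$ to $\tau_{z(x)}\phi$, for some $z(x)$.

(ii) If $x\ge\tau_z\phi$ and $x\ne\tau_z\phi$, then $z(x)>z$.

(iii) $\|\mathring x(t)-\phi\|\to0$ uniformly over $\{\Lambda_{3\gamma}(x)\le K\}$.
\end{lem}

{\em Proof.} First let $y\le\phi$ be a distribution with $y\ne\phi$ and $y-\phi\in\cb$. For small $\delta>0$, the distribution $y'=\phi+\delta(y-\phi)\ge y$ has $\Psi(y')=\delta\ell(y-\phi)+O(\delta^2)<0$. By monotonicity and \eqn{eq-loc}, all limit points of the trajectory from $y$ are at most $\tau_{\Psi(y')}\phi$. The symmetric argument will give (ii), once (i) is known.

For large $z$, both $\phi\vee\tau_{-z}x$ and $\phi\wedge\tau_zx$ lie in the ball of Lemma~\ref{lem-phase}. So $x(t)$ lies between two trajectories which converge to shifts of $\phi$. By Lemma~\ref{lem-drift}(iii), $\Lambda_{3\gamma}(x(t))$ is bounded. Thus the $L^1$-limit set of $x(t)$ is non-empty, compact and invariant, and lies between two shifts of $\phi$.

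Let $z$ be the least number such that some limit point $y$ satisfies $y\le\tau_z\phi$. If $y\ne\tau_z\phi$, the first paragraph contradicts the minimality of $z$. So $\tau_z\phi$ is a limit point. By the compactness property, $\tau_{-z}x(t)$ enters arbitrarily small balls around $\phi$, and \eqn{eq-loc} gives (i).

For (iii), note that all $\mathring x(t)$ lie in one compact set $\{\Lambda_{3\gamma}\le K'\}$. Given $\delta$, by \eqn{eq-loc} and the compactness property, $\phi$ has an $L^1$-neighborhood in this set after a visit to which $\|\mathring x(t)-\phi\|\le\delta$ forever. Every centered initial state reaches this neighborhood, and nearby initial states do so at the same time. A finite cover gives (iii). $\Box$

\medskip
Since $\gamma$ may be taken arbitrarily small, Lemmas~\ref{lem-wave} and \ref{lem-attr}(i) prove Theorem~\ref{thm-wave}. In particular, any wave with an exponential moment converges to a shift of $\phi$, and so it has the same shape and speed.

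\section{Stationary states are close to the wave}
\label{sec-close}

Here we combine Sections~\ref{sec-mon}--\ref{sec-wave}. The process is stationary throughout.

\begin{lem}
\label{lem-close}
For each $\delta>0$ there is $L$ such that $\pr\{\bar x^n\ge L,\ \|\mathring x^n-\phi\|>\delta\}=O(n^{-4})$.
\end{lem}

{\em Proof.} By the compactness property, there is $\delta'$ such that $\|\mathring x-\phi\|\le\delta$ whenever $\Lambda_{3\gamma}(x)\le K$ and $x$ is within $3\delta'$ of a shift of $\phi$ in $L^2$. By Lemma~\ref{lem-attr}(iii), there is $T$ such that $\Phi_Tx$ is within $\delta'$ of a shift of $\phi$ whenever $\Lambda_{3\gamma}(x)\le K$. Outside an event of probability $O(n^{-4})$, the following hold:
\begin{itemize}
\item $\Lambda_{3\gamma}\le K$ at times $0$ and $T$ (Lemma~\ref{lem-tight});
\item $\|x^n(T)-R_Tx^n(0)\|_2\le\delta'$ (Lemma~\ref{lem-fin}(ii));
\item $\bar x^n(T)\le\bar x^n(0)+2s_-T$ (an eighth moment bound on the total size of the arrivals).
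\end{itemize}
If also $\bar x^n(T)\ge L$, with $L$ large, then $1-x^n_{vT}(0)$ is small. By Lemma~\ref{lem-fin}(i), $R_Tx^n(0)$ is then within $\delta'$ of $\tau_{-vT}\Phi_Tx^n(0)$. So $x^n(T)$ is within $3\delta'$ of a shift of $\phi$. $\Box$

\begin{lem}
\label{lem-escape}
If $\limsup v^n\le v^*$, then $\pr\{\bar x^n\le L\}=O(n^{-4})$ for every $L$, and $\rho^n\to1$.
\end{lem}

{\em Proof.} Call a distribution $y$ a {\em floor} if $\pr\{\|(y-x^n)^+\|_2>\delta\}=O(n^{-4})$ for every $\delta>0$. Clearly $x^\emptyset$ is a floor, $L^2$-limits of floors are floors, and if $y$ is a floor then so is $y\vee x^\emptyset$. Monotonicity gives
\[
\|(\Phi_ty-\Phi_tx)^+\|_2\le\|\Phi_t(x\vee y)-\Phi_tx\|_2\le C_t\|(y-x)^+\|_2 .
\]
By this, Lemma~\ref{lem-fin}, stationarity, and $\limsup v^n\le v^*$, the map $\tau_{-v^*t}\Phi_t$ takes floors to floors.

By Lemma~\ref{lem-attr}(i) with $x=x^\emptyset$, the set of $z$ for which $\tau_z\phi$ is a floor is non-empty. It is closed. It has no largest element, by Lemma~\ref{lem-attr}(ii) with $x=\tau_z\phi\vee x^\emptyset$. So it is unbounded above. Since $\bar x^n\ge\int_0^z\phi_{w-z}\,dw-\sqrt z\,\|(\tau_z\phi-x^n)^+\|_2$, the first claim follows. The second follows from
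\beql{eq-iota}
\iota\le\Lambda_{3\gamma}(x^n)/\cosh(3\gamma\bar x^n)
\eeql
and Lemma~\ref{lem-tight}. $\Box$

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-main}

The proof rests on two identities. The first, \eqn{eq-ito}, says that the phase is driven by the idle fraction and by noise. The second, \eqn{eq-idle}, expresses the idle fraction through the phase. We derive the theorem from them and then prove them in Sections~\ref{sec-ito} and \ref{sec-idle}. We write $x$ for $x^n$.

First we show that $v\to v^*$. A server is selected at rate at most $\bar d$, so $1-\rho^n\ge e^{-\bar dL/v}\pr\{W_1^n\le L\}$ for every $L$. By \eqn{eq-bal}, $v$ is bounded away from $0$. Hence $W_1^n\to\infty$, and then $\bar x\to\infty$, in probability. By Lemma~\ref{lem-close}, $\mathring x\to\phi$ in probability. Now \eqn{eq-bal} gives $v\to\E_\phi|\kappa|=v^*$.

By Lemmas~\ref{lem-tight}, \ref{lem-close} and \ref{lem-escape}, we can choose $\delta_n\to0$ so slowly that
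\[
\Omega_n=\big\{\Lambda_{3\gamma}(x)\le K,\ \ \|\mathring x-\phi\|\le\delta_n,\ \ \bar x\ge1/\delta_n\big\}
\]
has probability $1-O(n^{-3})$. All $o(\cdot)$ terms on $\Omega_n$ are uniform in the state.

By \eqn{eq-L1}, $\Psi$ is $L^1$-Lipschitz on the distributions in its ball. Extend it to an $L^1$-Lipschitz function on all distributions with finite mean (McShane's extension), and put
\[
Z=\bar x+\Psi(\mathring x).
\]
This is a Lipschitz function of $W^n$, and $|\Delta Z|\le C|\xi|/n$. On $\Omega_n$ we have $Z-\bar x=o(1)$. Given $x$, the workloads $W^n_1,\dots,W^n_m$ are a sample from it without replacement. Therefore
\beql{eq-sample}
(W_i^n-Z)_{i\le m}\Rightarrow(U_i)_{i\le m},\quad\mbox{asymptotically independently of $Z$.}
\eeql

Let $Y=Z-z_n$, with arbitrary constants $z_n$. We claim that if $f$ has bounded first three derivatives, then $\ca f(Y)=O(1)$ everywhere, and on $\Omega_n$
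\beql{eq-ito}
\ca f(Y)=f'(Y)\Big[v^*-v+\frac{c^*}n+v^*p_-\iota\Big]+\frac{\sigma^2}{2n}f''(Y)+o\Big(\iota+\frac1n\Big).
\eeql
Put $\varepsilon_n=1-\rho^n+1/n$. Taking expectations with $f(y)=y$ proves (i). Substituting (i) back, and writing $\varphi=f'$, we obtain
\beql{eq-bar1}
\E\Big[\big(\iota-(1-\rho^n)\big)\varphi(Y)+\frac1{\theta\beta n}\varphi'(Y)\Big]=o(\varepsilon_n).
\eeql

Let $a=0$. Then \eqn{eq-bar1} gives $\E\varphi'(Z-z_n)\to0$ for every sequence $z_n$. Taking for $\varphi'$ a smooth bump, we get $\sup_z\pr\{|Z-z|\le L\}\to0$ for each $L$. Together with \eqn{eq-sample}, this gives
\[
\pr\{W_i^n\le w_i,\ i\le m\}=\pr\{Z\le\min_iw_i\}+o(1)
\]
uniformly in $(w_i)$, and (iii) follows.

Now let $a>0$, and take $z_n=\theta^{-1}\log(1/\varepsilon_n)$. Call $\varphi$ {\em admissible} if it is smooth, vanishes near $-\infty$, and is constant near $+\infty$. We claim that $Y$ is tight in $(-\infty,\infty]$, and that if $Y\Rightarrow Y_*$ along a subsequence, then for admissible $\varphi$
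\beql{eq-idle}
\varepsilon_n^{-1}\E[\iota\,\varphi(Y)]\to\E\big[Ae^{-\theta Y_*}\varphi(Y_*)\big].
\eeql
Let $\alpha=\lim(1-\rho^n)/\varepsilon_n=a/(1+a)\in(0,1]$. Dividing \eqn{eq-bar1} by $\varepsilon_n$ gives
\[
\E\Big[\big(Ae^{-\theta Y_*}-\alpha\big)\varphi(Y_*)+\frac{1-\alpha}{\theta\beta}\varphi'(Y_*)\Big]=0 .
\]
Take for $\varphi$ a smooth step and shift it to $+\infty$. This shows that $\pr\{Y_*=\infty\}=0$. If $a=\infty$, then $\alpha=1$ and $Ae^{-\theta Y_*}=1$ a.s. If $a<\infty$, the identity is a first order differential equation for the law of $Y_*$. Its only probability solution has density proportional to
\[
\exp\Big\{-\frac\beta{1-\alpha}\big(Ae^{-\theta y}+\theta\alpha y\big)\Big\}.
\]
In both cases $G=Ae^{-\theta Y_*}/\alpha$ has the distribution stated in (ii). So the whole sequence converges, and
\[
Z-\frac1\theta\log\frac A{1-\rho^n}\Rightarrow Y_*-\frac1\theta\log\frac A\alpha=-\frac1\theta\log G .
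\]
With \eqn{eq-sample}, this proves (ii). $\Box$

\subsection{Proof of \eqn{eq-ito}}
\label{sec-ito}

The bound $\ca f(Y)=O(1)$ follows from the Lipschitz property of $Z$. Fix a state in $\Omega_n$. By the shift property, $Z(y)=\bar x+\Psi(\tau_{-\bar x}y)$ whenever $\|\tau_{-\bar x}(y-x)\|$ is smaller than a certain constant.

{\em Service.} For small $t$, service turns $x$ into $\tau_{-vt}(x+\iota\bI_{[0,vt)})$. By \eqn{eq-iota}, $\|\tau_{-\bar x}\iota\bI_{[0,vt)}\|\le\iota e^{\gamma\bar x}=o(1)$. Integrate \eqn{eq-L1} along the segment between $\mathring x$ and $\mathring x+\tau_{-\bar x}\iota\bI_{[0,vt)}$. This shows that $Z$ changes at the rate
\[
-v+v\iota\big(p_{-\bar x}+o(1)\big)=-v+v^*p_-\iota+o(\iota).
\]

{\em Arrivals.} We may now assume $x$ centered. Since $\|g\|\le\sum_ie^{\gamma(|w_i|+\xi_i)}$, we have $\E^n_x\|g\|^3\le C$. The derivatives of $\Psi$ are bounded on a smaller ball, so
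\beql{eq-taylor}
\Delta Z=\frac1nD\Psi(x)g+\frac1{2n^2}D^2\Psi(\phi)(g,g)+O\Big(\frac{\delta_n\|g\|^2}{n^2}+\frac{\|g\|^3}{n^3}\Big).
\eeql
This also holds when $\|g\|/n$ is not small, because then each term, including $\Delta Z$, is $O(\|g\|^3/n^3)$.

Let $g^{il}$ be $g$ computed with $w_l$ replaced by $w_i$. Splitting sampling with replacement according to coincidences gives, in $L^1$,
\[
\E^n_xg=h(x)+\frac1n\E_x\sum_{i<l}(g-g^{il})+O(n^{-2}).
\]
By \eqn{eq-L1}, $D\Psi(x)$ is integration against a bounded function, which differs from $p$ by $O(\delta_n)$. Differentiating \eqn{eq-L1} at $\phi$ gives $|D^2\Psi(\phi)(u,u')|\le C\|u\|_1\|u'\|$. Hence, by Lemma~\ref{lem-basic}(i), the quantities $\ell(g)$, $\ell(g^{il})$ and $D^2\Psi(\phi)(g,g)$ are continuous in $(w_i)$ at points with distinct coordinates. Also, $x\to\phi$ weakly, $\phi$ has no atoms, and the third moment bound gives uniform integrability. So \eqn{eq-taylor} and \eqn{eq-const} yield
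\[
n\E^n_x\Delta Z=v^*+\frac{c^*}n+o(1/n),\qquad n\E^n_x(\Delta Z)^2=\frac{\sigma^2}n+o(1/n),
\]
where
\beql{eq-cstar}
c^*=\E_\phi\Big[\sum_{i<l}\ell(g-g^{il})+\frac12D^2\Psi(\phi)(g,g)\Big].
\eeql
Since $n\E^n_x|\Delta Z|^3=O(n^{-2})$, Taylor's formula for $f$ gives \eqn{eq-ito}. $\Box$

\subsection{Proof of \eqn{eq-idle}}
\label{sec-idle}

There may be only $O(1)$ idle servers, so weak convergence of $x$ says nothing about them. We use an exponential test function, whose drift balances idleness against cancellations in the bulk of the wave. For $s>0$ put
\[
F_s=\frac1n\sum_ie^{-sW_i^n},\qquad j_i(s)=e^{-s\hat w_i}-e^{-s(w_i+\xi_i)}\ge0,\qquad J_s=\E^n_x\sum_ij_i(s).
\]
A direct computation gives
\beql{eq-F}
\ca F_s=\big(vs-\E[d(1-e^{-s\xi_1})]\big)F_s-vs\,\iota+J_s .
\eeql
Note that $F_s\le1$, that $F_s=o(1)$ on $\Omega_n$, and that $|\Delta F_s|\le n^{-1}\sum_ie^{-sw_i}$.

{\em Step 1: balance.} Let $\varphi$ be admissible, or $\varphi\equiv1$. Then
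\[
\ca\big(F_\theta\,\varphi(Y)\big)=\varphi(Y)\ca F_\theta+F_\theta\,\ca\varphi(Y)+O(F_\theta/n).
\]
For $s=\theta$, the coefficient of $F_s$ in \eqn{eq-F} is $(v-v^*)\theta$, which is $O(\varepsilon_n)$ by part (i) of the theorem. By \eqn{eq-ito}, $\ca\varphi(Y)=O(\iota+\varepsilon_n)$ on $\Omega_n$. All the terms are bounded off $\Omega_n$. Taking expectations,
\beql{eq-bar2}
v^*\theta\,\E[\iota\,\varphi(Y)]=\E[J_\theta\,\varphi(Y)]+o(\varepsilon_n).
\eeql
Let $\mathring j_i$ denote $j_i(\theta)$ computed with the workloads $w_l-\bar x$. Then on $\Omega_n$
\beql{eq-j}
j_i(\theta)/\varepsilon_n=e^{-\theta Y+o(1)}\,\mathring j_i .
\eeql
By Fatou's lemma and $A>0$, we have $\E^n_x\sum_i\mathring j_i\ge c$ on $\Omega_n$. So \eqn{eq-bar2} with $\varphi\equiv1$ gives $\E[e^{-\theta Y};\Omega_n]\le C$. This proves the tightness of $Y$ in $(-\infty,\infty]$.

{\em Step 2: a moment bound.} Let $s=3\theta/4$, $F=F_s$, $\omega=1/(e^{-s\bar x}+1/n)$ and $H=\omega F\le n$. We show that $\E H^2\le C$.

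Consider a state in $\Omega_n$. The terms of $J_s$ with $w_i>\bar x-L$ contribute at most $\bar de^{sL}e^{-s\bar x}$. By Lemma~\ref{lem-basic}(i), a term with $w_i\le\bar x-L$ is at most $e^{-sw_i}$, and is zero unless $w_l\le\bar x-L+\xi_i$ for some $l\ne i$. Given $w_i$, this event has probability $o_L(1)$, uniformly in $n$, because $\Lambda_{3\gamma}\le K$. Thus $J_s\le o_L(1)F+C_Le^{-s\bar x}$. Since $s<\theta$ and $v\to v^*$, the coefficient of $F$ in \eqn{eq-F} is at most $-c$. Taking $L$ large,
\[
\ca F^2\le2F\ca F+CF/n\le-cF^2+CF/\omega .
\]
Also on $\Omega_n$, $\ca\bar x=\E^n_x|\kappa|-v(1-\iota)=o(1)$. The first two derivatives of $\omega^2$ in $\bar x$ are bounded by $C\omega^2$, so $\ca\omega^2=o(\omega^2)$.

At an arrival $F$ decreases and $\omega$ increases, so the cross term in the product rule is non-positive. Therefore $\ca H^2\le\omega^2\ca F^2+F^2\ca\omega^2$. This is at most $-cH^2+CH$ on $\Omega_n$, and at most $Cn^2$ everywhere. Since $\pr(\Omega_n^c)=O(n^{-3})$, we get $\E H^2\le C$.

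{\em Step 3: the limit.} By Lemma~\ref{lem-basic}(i), $j_i(\theta)^{3/2}\le\sum_{l\ne i}e^{-s(w_i+w_l)}$. Hence $\E^n_x\sum_ij_i(\theta)^{3/2}\le CF^2$. Let $\varphi$ be admissible. On $\Omega_n\cap\{\varphi(Y)\ne0\}$ we have $1/\omega\le C\varepsilon_n^{3/4}$, so $F^2\le C\varepsilon_n^{3/2}H^2$. By Step 2, the random variables
\[
\bI(\Omega_n)\,\varphi(Y)\sum_ij_i(\theta)/\varepsilon_n
\]
are bounded in $L^{3/2}$, under the joint law of the state and the job. By \eqn{eq-j} and \eqn{eq-sample}, they converge in distribution to $\varphi(Y_*)e^{-\theta Y_*}\sum_i\mathring j_i$. In this limit the $w_i$ are i.i.d. with distribution $\phi$, and the job is independent of $Y_*$. So their expectations converge to $v^*\theta\,\E[Ae^{-\theta Y_*}\varphi(Y_*)]$. The complement of $\Omega_n$ contributes $O(n^{-3}/\varepsilon_n)=o(1)$. Now \eqn{eq-bar2} gives \eqn{eq-idle}. $\Box$

\section{Proof of Theorem~\ref{thm-iff} and Corollary~\ref{cor-cap}}
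\label{sec-iff}

It suffices to consider subsequences along which $\rho^n\to\rho$ and $n(1-\rho^n)\to a$.

Suppose $\rho=1$, and apply Theorem~\ref{thm-main}. If $a=\infty$, the limit is a product of continuous distributions, and SSAI holds. If $0<a<\infty$, let $w^n=\theta^{-1}\log(A/(1-\rho^n))$. The covariance of $\bI\{W^n_1\le w^n\}$ and $\bI\{W^n_2\le w^n\}$ tends to the variance of $\phi_{\theta^{-1}\log G}$, which is positive. If $a=0$, the same covariance at a median of $W_1^n$ tends to $1/4$. So SSAI fails when $a<\infty$.

If $\rho=0$, SSAI is trivial. The case $0<\rho<1$ is treated next.

\subsection{Loads bounded away from one}

We use Lemmas~\ref{lem-close} and \ref{lem-escape} to confine the stationary states to a compact set, and then a sliding argument. By \eqn{eq-bal} we may assume $v^n\to v<\infty$. By Lemma~\ref{lem-escape}, $v>v^*$.

Choose $\delta$ so that $\|\mathring x-\phi\|\le\delta$ implies $\E_x|\kappa|<(v+v^*)/2$. Take $L$ from Lemma~\ref{lem-close}, and so large that \eqn{eq-iota} makes $v\iota<(v-v^*)/4$ when $\bar x\ge L$ and $\Lambda_{3\gamma}\le K$. Let $f'$ be a smooth step from $0$ at $L$ to $1$ at $L+1$. Then $0=\E\ca f(\bar x^n)\le-c\E f'(\bar x^n)+O(1/n)$. So $\pr\{\bar x^n>L+1\}\to0$.

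Hence, along a further subsequence, $x^n$ converges in law in $L^1$. The limit has a compact support $\cs$, on which $x_w\le Ce^{-3\gamma w}$. By Lemma~\ref{lem-fin}(ii) the limit law is invariant under $R_t$, and so $R_t\cs=\cs$. We show that $\cs$ is a single point.

Define an order-preserving map $\ct$ by
\[
(\ct x)_w=\int_0^\infty\bar de^{-\bar ds}\Theta_{w+vs}(x)\,ds\quad(w\ge0),\qquad(\ct x)_w=1\quad(w<0).
\]
Let $y^+$ and $y^-$ be the right-continuous upper and lower envelopes of $\cs$, and put $x^\pm=\ct y^\pm$. Letting $t\to\infty$ in \eqn{eq-ml} shows that $x^-\le x\le x^+$ for all $x\in\cs$. Consequently
\[
x^+\le\ct x^+,\qquad\tau_zx^-\ge\ct\tau_zx^-\quad(z\ge0).
\]
On $[0,\infty)$ the functions $x^\pm$ are continuous, less than $1$, and $O(e^{-3\gamma w})$. They are also positive. Indeed, if the support of $x^-$ had a finite right end, then $\Theta(x^-)$ would have mass beyond it, contradicting $x^-\ge\ct x^-$.

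{\em There is $L'$ such that, for any $z\ge0$, if $x^+\le\tau_zx^-$ on $(-\infty,L']$ then $x^+\le\tau_zx^-$ everywhere.} To see this, put $y=x^+\wedge\tau_zx^-$, $u=x^+-y$ and $M=\sup_we^{\gamma w}u_w<\infty$. Then $u\le\ct x^+-\ct y$. By Lemma~\ref{lem-basic}(ii) and the mean value theorem, as $w\to\infty$ and uniformly in $z$,
\[
e^{\gamma w}(\ct x^+-\ct y)_w\le M\Big(\frac{\bar d+\E[d_+(e^{\gamma\xi_1}-1)]}{\bar d+v\gamma}+o(1)\Big).
\]
The fraction is less than $1$, by \eqn{eq-signs} and $v>v^*$. So for large $L'$, if $u=0$ on $(-\infty,L']$ then $M=0$.

In particular, $x^+\le\tau_zx^-$ for $z>L'$. Let $z\ge0$ be the least number with this property, and suppose $z>0$. Put $u=\tau_zx^--x^+\ge0$. If $u>0$ on $[0,\infty)$, then by continuity $z$ can be decreased while keeping the inequality on $(-\infty,L']$, and hence everywhere. So $u$ has a first zero $w_0\ge z$ in $[0,\infty)$. At $w_0$ we must have $\ct\tau_zx^-=\ct x^+$, that is, $\Theta(\tau_zx^-)=\Theta(x^+)$ a.e. on $[w_0,\infty)$. The lower bound on $\partial_1P$ then gives $\E u_{w-\xi_1}=0$ for a.e. $w>w_0$. This is impossible, since $u>0$ on $[0,w_0)$. Thus $z=0$, and $\cs=\{x^*\}$ with $x^*=\ct x^*$.

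The identity $x^*=\ct x^*$ means that $-v(x^*)'=h(x^*)$ on $(0,\infty)$. Integrating and using \eqn{eq-bal}, we get $x^*_0=\rho=\lim\E x^n_0$. So no mass accumulates just to the right of $0$, and $\sup_w|x^n_w-x^*_w|\to0$ in probability. Since the workloads are a sample from $x^n$, SSAI follows. $\Box$

\subsection{Proof of Corollary~\ref{cor-cap}}

We use \cite[Theorem 5.1]{St21}: for a c.o.c. system with fixed $n$, the system is stable for $\lambda^n<\bar\lambda^n$, and the load is a continuous increasing bijection from $[0,\bar\lambda^n)$ onto $[0,1)$. So we can choose $\lambda^n$ with $1-\rho^n\le n^{-2}$ and $1/\lambda^n-1/\bar\lambda^n\le n^{-2}$. Theorem~\ref{thm-main}(i) then gives the expansion of $1/\bar\lambda^n$.

Now take any $\lambda^n<\bar\lambda^n$. By Lemma~\ref{lem-escape} and Theorem~\ref{thm-main}(i), along any subsequence $\rho^n\to1$ if and only if $\lambda^n\to1/v^*$. In that case
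\[
\frac1{\lambda^n}-\frac1{\bar\lambda^n}=v^*p_-(1-\rho^n)+o\Big(\frac1n+1-\rho^n\Big).
\]
The remaining claims follow from this and Theorem~\ref{thm-iff}. $\Box$

\end{document}
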